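\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\C{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\G{{\mathcal G}}
\def\RR{{\mathcal R}}
\def\NN{{\mathcal N}}
\def\dd{{\mathrm d}}
\def\ii{{\mathrm i}}
\def\e{{\mathbf e}}
\def\ep{\varepsilon}
\def\ga{\gamma}
\def\si{\sigma}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title[Quantization of tori in non-invariant polarizations]{Quantization of tori in non-invariant polarizations: distributional sections and the rank of the quantum bundle}
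\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the symplectic two-torus at level $k$, using half-forms and distributional sections, in polarizations that need not be translation invariant. For a smooth real polarization, the quantum space has dimension $k$ if the leaves are all closed or all dense, and infinite dimension otherwise. No arithmetic condition on the rotation number is needed, and the $k$-dimensional spaces form a continuous Hermitian vector bundle. The dimension is also $k$ for every nonnegative polarization without closed real leaves.

Taking products, we extend the quantum bundle of Baier, Mour\~ao and Nunes on $\T^{2g}$ to infinite-dimensional families of polarizations. We also show, for every $g$, that the rank is not constant over all nonnegative polarizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic tori are a natural testing ground for the expectation that geometric quantization does not depend on the polarization. Baier, Mour\~ao and Nunes confirmed this expectation for the translation invariant nonnegative polarizations of $\T^{2g}$. They showed that the polarized distributional sections at level $k$, corrected by half-forms, form a continuous bundle of rank $k^g$ over the closed Siegel disc $\DD_g$ \cite[Theorem 3.10]{BMN}. Their proof uses invariance in an essential way, through the metaplectic representation.

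In this paper we drop the assumption of invariance. For real polarizations of $\T^2$ the dimension of the quantum space is determined in all cases. It is $k$ when the leaves are all closed or all dense, and over these polarizations the quantum spaces form a continuous Hermitian bundle (Theorem \ref{main}). It is infinite for every other real polarization (Theorem \ref{infinite}). We also treat polarizations that are K\"ahler at some points and real at others (Theorem \ref{mixed}). It follows that \emph{every nonnegative polarization of $\T^2$ without closed real leaves has a quantum space of dimension $k$}. Products of these polarizations with invariant ones give an extension of the bundle of \cite{BMN} for every $g$ (Corollary \ref{product}).

The main difficulty lies in foliations with dense leaves and Liouville rotation number. They have no closed leaves that could be counted, and in general no smooth change of coordinates makes them linear. We renormalize their return maps. Two facts allow estimates to pass from one scale to another: a Hermitian form on polarized sections is exactly preserved, and certain exponential sums are bounded independently of the partial quotients of the rotation number. The half-form correction enters the proofs of both.

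Earlier results on non-invariant real and mixed polarizations mostly concern fibrations; see \'Sniatycki \cite{Sn}, Andersen \cite{An} and Hamilton, Karshon and Yoshida \cite{HKY}. Miranda and Presas \cite{MP} computed a different quantization, the cohomology of the sheaf of smooth polarized sections, for linear and for generic foliations of $\T^2$.

In dynamics, the closest result is that of Avila and Kocsard \cite{AK}: the invariant distributions of a minimal smooth circle diffeomorphism are the multiples of its invariant measure. Theorem \ref{main} is a counterpart for half-densities twisted by a phase of degree $k$. From \cite{AK} we take the idea of studying invariant distributions by renormalization and the estimates of Yoccoz \cite{Yo}. In our case there is no invariant measure to start from, so the existence of solutions has to be proved as well. Over rigid rotations, the twisted operators were shown to have Lebesgue spectrum in \cite{ILR}. Our Hermitian form is given by a flux operator of the kind studied in \cite{ABJ}.

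We do not prove that the quantum spaces converge along every K\"ahler degeneration to a non-invariant real polarization; Remark \ref{kahler} gives a weaker statement. Nor do we classify the non-real polarizations that have closed real leaves, where other dimensions occur (Example \ref{kplus2}), or the polarizations of $\T^{2g}$ that are not products.

Section \ref{prelim} sets up the equations and reduces the real case to the circle. Real polarizations are treated in Section \ref{real}, and those of varying type in Section \ref{varying}. Section \ref{higher} contains the products and two examples.

\section{Preliminaries on polarizations and their return maps}\label{prelim}

\subsection{Nonnegative polarizations}

As in \cite{BMN}, let $\omega=\dd y\wedge\dd x$ on $\T^2=\R^2/\Z^2$. For $k\geq1$, let $L^k$ be the prequantum bundle, with connection $\nabla=\dd-k\pi\ii(y\,\dd x-x\,\dd y)$. We write $\T=\R/\Z$ and $\e(t)=\exp(2\pi\ii t)$, and $\|\cdot\|_s$ denotes the norm of the Sobolev space $H^s$.

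In dimension two involutivity is automatic. The nonnegative polarizations $\P_\tau$ are therefore parametrized by the smooth maps $\tau:\T^2\to\DD_1=\{|\tau|\leq1\}$, with $\overline{\P}_\tau$ spanned by
\[
 V_\tau=W+\tau\overline W,\qquad W=\partial_y+\ii\partial_x .
\]
We give this space the $C^\infty$ topology. The polarization is invariant if $\tau$ is constant, K\"ahler if $|\tau|<1$ everywhere, and real if $|\tau|=1$ everywhere. Where $\tau=|\tau|e^{2\ii\theta}\neq0$, define real vector fields by $X+\ii Y=e^{-\ii\theta}W$. Then
\begin{equation}\label{XY}
 e^{-\ii\theta}V_\tau=(1+|\tau|)X+\ii(1-|\tau|)Y .
\end{equation}
A \emph{closed real leaf} is a closed integral curve of the line field $\R X$ contained in $\{|\tau|=1\}$.

\subsection{The weak equation with half-forms}

The canonical bundle of $\P_\tau$ is trivialized by $\eta_\tau=\iota_{V_\tau}\omega$, whose Lie derivative along $V_\tau$ is $(\mathrm{div}\,V_\tau)\eta_\tau$. So $\si\otimes\sqrt{\eta_\tau}$ is polarized exactly when
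\[
 \Xi_\tau\si:=\nabla_{V_\tau}\si+\tfrac12(\mathrm{div}\,V_\tau)\si=0 .
\]
Replacing $V_\tau$ by $cV_\tau$, for a nowhere vanishing function $c$, multiplies local solutions by $c^{-1/2}$.

\begin{dfn}
The quantum space $\Q_\tau$ is the kernel of $\Xi_\tau$ on the space $\Gamma^{-\infty}(L^k)$ of distributional sections. The quantum spaces form a continuous bundle over a set of polarizations if, locally on that set, they have bases given by continuous maps into $\Gamma^{-\infty}(L^k)$.
\end{dfn}

For constant $\tau$ this is the quantum space of \cite{BMN}.

\subsection{Real polarizations}\label{reduction}

A real polarization is a smooth foliation of $\T^2$. By the theorems of Kneser and Denjoy (see \cite[Chapter I]{HH}) there are three possibilities: all leaves are closed; all leaves are dense; or there are both closed and non-closed leaves, and each end of a non-closed leaf spirals onto a closed leaf. Let $\RR$ be the set of real polarizations of the first two kinds. Each of them is the suspension of a circle diffeomorphism which is periodic or has irrational rotation number.

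Near a transversal with coordinate $t$, a polarized section is $u(t)\,s\otimes\sqrt{\dd t}$. Here $u$ is a distribution and $s$ is a unit section of $L^k$, parallel along the transversal and along the leaves. If $f$ is a return map of the transversal, transport along the leaves pulls $u$ back to
\[
 U_{(f,\phi)}u=\e(\phi)\sqrt{f'}\;u\circ f ,
\]
with $\phi$ real. By Stokes' theorem, $|\phi(t_2)-\phi(t_1)|$ is $k$ times the area swept out by $[t_1,t_2]$ before it returns. In particular $\phi'\neq0$.

The pairs $(f,\phi)\in\mathrm{Diff}^+(\R)\times C^\infty(\R,\R)$ form a group $\G$ under $(f,\phi)(h,\psi)=(h\circ f,\phi+\psi\circ f)$. The map $U$ is a representation of $\G$ on distributions, unitary on $L^2(\R)$. Put $T=(t+1,0)$. We say that $\ga=(f,\phi)$ has \emph{degree $k$} if
\[
 f(t+1)=f(t)+1,\qquad \phi(t+1)=\phi(t)+k ,
\]
that is, if the commutator of $T$ and $\ga$ is the central element $(\mathrm{id},k)$. In that case $U_\ga$ is also unitary on $L^2(\T)$, and we set
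\[
 Q(\ga)=\{u\in\mathcal D'(\T):U_\ga u=u\}.
\]

For $\tau\in\RR$, take a closed transversal meeting every leaf. Sliding it along the leaves changes its holonomy by the area swept out, so we may assume that $s\otimes\sqrt{\dd t}$ is single valued on it. Orient it so that $\phi'>0$. The first return map then gives a pair $\ga$ of degree $k$ and an isomorphism
\begin{equation}\label{iso}
 Q(\ga)\cong\Q_\tau .
\end{equation}
The same transversal serves for all nearby real polarizations. Both $\ga$ and the map (\ref{iso}) depend continuously on $\tau$.

\subsection{Distortion estimates}\label{distortion}

Fix a family of pairs of degree $k$, with $\phi'>0$, on which $\log f'$ and $\log\phi'$ are bounded in every $C^r$. Until Proposition \ref{apriori}, $\ga=(f,\phi)$ is a member of this family with irrational rotation number, taken in $(0,1)$. Constants, including those implied by $O$ and $\asymp$, depend only on the family and on the orders of differentiation involved. In particular, they do not depend on the rotation number.

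Let $p_n/q_n$ be the convergents of the rotation number, with $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(0,1)$ and $q_{n+2}=a_{n+2}q_{n+1}+q_n$. For $n\geq-1$ put
\[
 f_n=f^{q_n}-p_n,\quad m_n(t)=|f_n(t)-t|,\quad M_n=\max m_n,\quad \phi_j=\sum_{0\leq i<j}\phi\circ f^i ,
\]
and let $I_n(t)$ be the interval between $t$ and $f_n(t)$.

We use the following standard facts \cite{He,Yo}. The intervals $f^jI_n(t)$, $0\leq j<q_{n+1}$, together with $f^jI_{n+1}(t)$, $0\leq j<q_n$, partition $\T$. The intervals $f^jI_n(t)$, $0\leq j<2q_{n+1}$, cover $\T$. Bounded distortion and Denjoy's inequality give, with constants depending only on the variation of $\log f'$,
\begin{equation}\label{denjoy}
 Df^j(t)\asymp\frac{m_n(f^jt)}{m_n(t)}\quad(0\leq j\leq4q_{n+1}),\qquad \sum_{j<q_{n+1}}m_n(f^jt)\asymp1 .
\end{equation}
They also give $Df_n\asymp1$, $m_n\asymp m_n(t)$ on $I_n(t)$, and $m_{n+1}\leq m_n\circ f_n^{-1}\leq Cm_n$. Since $m_n\geq m_{n+2}+m_{n+2}\circ f_{n+2}$, there is $\lambda<1$ with
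\begin{equation}\label{decay}
 M_n\leq C\lambda^n .
\end{equation}

The bounds on $f$ in the next lemma are due to Yoccoz \cite{Yo}. We include the proof because we need their uniformity.

\begin{lem}\label{yoccoz}
For $0\leq j\leq q_{n+1}$ and $s\geq1$,
\[
 |D^s\log Df^j|+m_n|D^{s+1}\phi_j|\leq C_sM_n^{1/2}m_n^{-s}.
\]
Moreover, $0\leq\phi_j'\leq\phi_{q_{n+1}}'\asymp1/m_n$ and $|\log Df_n|\leq CM_n^{1/2}$.
\end{lem}

\begin{proof}
Put $\nu_j=D\log Df^j$. By (\ref{denjoy}), the Schwarzian derivative
\begin{equation}\label{schwarz}
 \nu_j'-\tfrac12\nu_j^2=Sf^j=\sum_{i<j}(Sf\circ f^i)(Df^i)^2
\end{equation}
is $O(M_n/m_n^2)$ for $j\leq4q_{n+1}$. At a maximum of $|\nu_j|$ we have $\nu_j'=0$. Hence $|\nu_j|\leq CM_n^{1/2}/m_n(t_0)$, where $t_0$ minimizes $m_n$. Every point of $\T$ is $f^it$ with $t\in I_n(t_0)$ and $i<2q_{n+1}$, and
\[
 \nu_j(f^it)Df^i(t)=\nu_{i+j}(t)-\nu_i(t).
\]
Thus $|\nu_j|\leq CM_n^{1/2}/m_n$ for $j\leq2q_{n+1}$.

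Suppose the bound on $\log Df^j$ is known up to order $s$. The chain rule and $Df^i\leq CM_n/m_n$ give, for periodic $\psi$, $p=1,2$ and $1\leq l\leq s$,
\begin{equation}\label{chain}
 \big|D^l\big((\psi\circ f^i)(Df^i)^p\big)\big|\leq C_l\|\psi\|_{C^l}M_n^{1/2}m_n^{-l}(Df^i)^p .
\end{equation}
Differentiating (\ref{schwarz}) $s-1$ times now gives the bound of order $s+1$. The statements on $\phi_j'=\sum_{i<j}(\phi'\circ f^i)Df^i$ follow from (\ref{denjoy}) and (\ref{chain}).

Finally, choose $t_1$ with $Df_n(t_1)=1$. Integrating $\nu_{q_n}$ proves the last bound on $I_n(t_1)$. It extends to all of $\T$ by the covering property and the identity
\[
 \log Df_n(f^it)-\log Df_n(t)=\log Df^i(f_nt)-\log Df^i(t).\qedhere
\]
\end{proof}

\section{The quantum bundle over the real polarizations}\label{real}

\subsection{A Hermitian form on polarized sections}

Let $\Pi_+$ be the projection of $L^2(\T)$ onto the Fourier modes $\xi\geq0$. For any pair $\ga=(f,\phi)$ of degree $k$, the operator $\Pi_+-U_\ga\Pi_+U_\ga^{-1}$ has kernel
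\begin{equation}\label{kernel}
 \frac{1}{1-\e(t-t')}-\frac{\e(\phi(t)-\phi(t'))\sqrt{f'(t)f'(t')}}{1-\e(f(t)-f(t'))}.
\end{equation}
The singularities on the diagonal cancel, so the kernel is smooth. Locally, it is a Lipschitz function of $\ga\in C^{r+3}$ with values in $C^r$. We can therefore define a Hermitian form on $Q(\ga)$ by
\[
 B(u)=\langle(\Pi_+-U_\ga\Pi_+U_\ga^{-1})u,u\rangle .
\]

\begin{lem}\label{flux}
Let $\ga_1=T^a\ga^b$ and $\ga_2=T^c\ga^d$, up to factors $(\mathrm{id},j)$ with $j\in\Z$, where $ad-bc=1$. Suppose that $w\in\G$ satisfies $w\ga_1w^{-1}=T$. Then $\tilde\ga=w\ga_2w^{-1}$ has degree $k$, and $U_w:Q(\ga)\to Q(\tilde\ga)$ is an isomorphism preserving $B$.
\end{lem}

\begin{proof}
The commutator of $\ga_1$ and $\ga_2$ is $(\mathrm{id},k(ad-bc))$, so $\tilde\ga$ has degree $k$. The operators $U_T,U_\ga$ generate an action of $\Z^2$ on $\mathcal D'(\R)$, with space of invariants $Q(\ga)$. Since $U_{\ga_1},U_{\ga_2}$ generate the same action, $U_w$ is an isomorphism.

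To compare the forms, we describe $B$ without choosing generators. Let $\chi$ be a smooth function equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $\Pi$ be a properly supported pseudodifferential operator on $\R$ whose full symbol is $1$ for $\xi\gg0$ and $0$ for $\xi\ll0$, modulo smoothing operators. Conjugation by $\G$ preserves both classes.

Let $\Z^2$ act on operators by conjugation. Then $\alpha\mapsto\alpha\chi-\chi$ is a $1$-cocycle with values in $C_c^\infty(\R)$, and $\beta\mapsto\Pi-\beta\Pi$ is a $1$-cocycle with values in the properly supported smoothing operators. For $u\in Q(\ga)$, the pairing $(\zeta,A)\mapsto\langle\zeta Au,u\rangle$ of these two modules is invariant, by unitarity. So the cup product
\[
 c_u(\alpha,\beta)=\big\langle(\alpha\chi-\chi)\,\big(\alpha(\Pi-\beta\Pi)\big)u,u\big\rangle
\]
defines a class in $H^2(\Z^2,\C)$ that does not depend on $\chi$ or $\Pi$. The number $c_u(\alpha,\beta)-c_u(\beta,\alpha)$ is thus the same for all positively oriented bases $(\alpha,\beta)$. It is also unchanged when all the data are conjugated by $w$.

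Evaluate it on $(T,\ga)$, with $\Pi$ a convolution operator. Then $c_u(\ga,T)=0$. The integer translates of $T\chi-\chi$ add up to $1$, so
\[
 c_u(T,\ga)=\langle(\Pi-U_\ga\Pi U_\ga^{-1})u,u\rangle_{\T}.
\]
On $\T$ the operator $\Pi-\Pi_+$ is smoothing, and it contributes nothing because $U_\ga u=u$. So the number is $B(u)$. The same computation for $(T,\tilde\ga)$ gives $B(U_wu)$.
\end{proof}

\subsection{Twisted Birkhoff sums}

We use a local form of Glaeser's inequality \cite{Gl}. If $\rho\geq0$ and $|\rho''|\leq\Lambda$ on $[z-d,z+d]$, and $|\rho'(z)|\leq\Lambda d$, then
\begin{equation}\label{glaeser}
 \rho'(z)^2\leq2\Lambda\rho(z).
\end{equation}
This follows from Taylor's formula evaluated at $z-\rho'(z)/\Lambda$. By the \emph{BV norm} of a function or sequence we mean its supremum norm plus its total variation.

\begin{lem}\label{expsum}
Let $A\geq1$, and let $\mu>0$ and $\Phi$ be real functions on an interval $J$ of length at most $A$, with
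\[
 \|\mu\|_{C^3}\leq A,\qquad\|\Phi'\|_{C^1}\leq A,\qquad|\Phi'|\geq1/A .
\]
Let $z_0,\dots,z_b\in J$ satisfy $z_{i+1}=z_i+\mu(z_i)$ and lie at distance at least $1/A$ from the ends of $J$. Put $E_i=\e\big(\sum_{l<i}\Phi(z_l)\big)$. Then
\[
 \Big|\sum_{i<b}\sqrt{\mu(z_i)}\,E_i\Big|\leq C(A).
\]
\end{lem}

\begin{proof}
Constants in this proof depend only on $A$. Let $d=1/(4A)$. By (\ref{glaeser}), $|\mu'|\leq C\sqrt\mu$ within distance $3d$ of $[z_0,z_b]$, so $\sqrt\mu$ is Lipschitz there. As in the Kusmin--Landau inequality, write
\begin{equation}\label{parts}
 \sqrt{\mu(z_i)}\,E_i=F(z_i)(E_{i+1}-E_i),\qquad F=\frac{\sqrt\mu}{\e(\Phi)-1}.
\end{equation}
By summation by parts, the sum over the $z_i$ in an interval is at most twice the BV norm of $F$ on that interval. There are boundedly many points where $\Phi\in\Z$, and at distance at least $d$ from them $F$ has bounded BV norm. It remains to treat $|z|\leq d$, where one of these points has been placed at $0$.

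Put $\mu_0=\mu(0)$. For a small constant $c$ we have $\mu\asymp\mu_0$ on $|z|\leq c\sqrt{\mu_0}$. This interval contains $O(\mu_0^{-1/2})$ of the points $z_i$, so it contributes $O(1)$.

On $c\sqrt{\mu_0}\leq|z|\leq d$, the function $z/(\e(\Phi)-1)$ is bounded in $C^1$. So it suffices to bound the BV norm of $\sqrt\rho$, where $\rho=\mu/z^2$. The supremum is bounded because $\sqrt\mu\leq\sqrt{\mu_0}+C|z|$. For the variation, note that $\rho'=R/z^3$ with $R=z\mu'-2\mu$, and
\[
 R(0)=-2\mu_0,\qquad|R'(0)|\leq C\sqrt{\mu_0},\qquad R''=z\mu''' .
\]
Consequently $|\rho'|\leq\Lambda|z|/2$ and $|\rho''|\leq\Lambda$ between $z/2$ and $3z/2$, where
\[
 \Lambda=C\big(\sqrt{\mu_0}\,|z|^{-3}+|z|^{-1}\big).
\]
By (\ref{glaeser}),
\[
 |(\sqrt\rho)'|\leq C\big(\mu_0^{1/4}|z|^{-3/2}+|z|^{-1/2}\big),
\]
and the integral of this over $c\sqrt{\mu_0}\leq|z|\leq d$ is bounded.
\end{proof}

For $\varphi\in C^\infty(\T)$, put $S_N\varphi=\sum_{0\leq j<N}U_\ga^j\varphi$.

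\begin{lem}\label{birkhoff}
There is $C_*>1$ such that, for all $n\geq-1$, $N\leq q_{n+1}$ and $s\geq0$,
\[
 m_n^{s+1/2}|D^sS_N\varphi|\leq C_s\Big(C_*^n\|\varphi\|_{C^1}+\sum_{l=1}^sM_n^{l-1}\|\varphi\|_{C^l}\Big).
\]
\end{lem}

\begin{proof}
Let $\Theta_n$ be the supremum of $m_n(t)^{1/2}|S_N\varphi(t)|$ over $t$ and $N\leq q_{n+1}$. We first show that
\begin{equation}\label{deriv}
 m_n^{s+1/2}|D^sS_N\varphi|\leq C_s\Big(\Theta_n+\sum_{l=1}^sM_n^{l-1}\|\varphi\|_{C^l}\Big).
\end{equation}
Write $U_\ga^j\varphi=w_j\,(\varphi\circ f^j)$, with $w_j=\e(\phi_j)\sqrt{Df^j}$, and put $\beta_j=w_j'/w_j$. Then $\beta_{j+1}-\beta_j=(\beta_1\circ f^j)Df^j$. By (\ref{denjoy}) and (\ref{chain}), at each point the sequences $(m_n^{l+1}D^l\beta_j)_{j\leq q_{n+1}}$ have BV norm at most $C_l$. The sequence $m_n^sD^sw_j/w_j$ is a fixed polynomial in these, so its BV norm is bounded too.

By summation by parts, the terms of $D^sS_N\varphi$ in which $\varphi$ is not differentiated therefore contribute at most $C_s\Theta_n$ to (\ref{deriv}). The terms containing $\varphi^{(l)}$, $l\geq1$, contribute at most
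\[
 C_s\|\varphi\|_{C^l}\sum_{j<q_{n+1}}m_n(f^jt)^{l+1/2}\leq C_sM_n^{l-1}\|\varphi\|_{C^l}.
\]
This proves (\ref{deriv}).

Since $\Theta_{-1}\leq\|\varphi\|_{C^0}$, it remains to show that
\begin{equation}\label{step}
 \Theta_{n+1}\leq C(\Theta_n+\|\varphi\|_{C^1}).
\end{equation}
Put $q=q_{n+1}$ and $h=f_{n+1}$. Write $N\leq q_{n+2}$ as $bq+N'$, with $0\leq b\leq a_{n+2}$ and $0\leq N'\leq q$. Fix $t$ and let $\ell=m_n(t)$. The points $t_i=h^i(t)$, $0\leq i\leq b$, form a monotone sequence between $t$ and $f_n^{-1}t$. Let $J$ be the interval between $f_nt$ and $f_n^{-2}t$. Give it the affine coordinate $z$ in which $\ell$ is the unit of length and the $t_i$ increase. By Lemma \ref{yoccoz}, the functions $\mu=m_{n+1}/\ell$ and $\Phi=\phi_q$ satisfy the hypotheses of Lemma \ref{expsum} with a uniform $A$.

Define $\kappa_i>0$ by $\kappa_i^2=Dh^i(t)\,m_{n+1}(t)/m_{n+1}(t_i)$. By the mean value theorem,
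\begin{equation}\label{kappa}
 \kappa_{i+1}^2/\kappa_i^2=h'(t_i)/h'(t_i^*)\quad\text{for some $t_i^*$ between $t_i$ and $t_{i+1}$}.
\end{equation}
As $\kappa_0=1$ and the variation of $\log h'$ on $J$ is bounded, $(\kappa_i)$ has bounded BV norm. Now
\[
 m_{n+1}(t)^{1/2}S_{bq}\varphi(t)=\sum_{i<b}\sqrt{\mu(z_i)}\,E_i\cdot\kappa_i\,\ell^{1/2}S_q\varphi(t_i).
\]
By (\ref{deriv}) with $s=0,1$, the sequence $\ell^{1/2}S_q\varphi(t_i)$ has BV norm at most $C(\Theta_n+\|\varphi\|_{C^1})$. Lemma \ref{expsum} and summation by parts give the same bound for the sum. The remaining $N'$ terms contribute $\kappa_b\,m_{n+1}(t_b)^{1/2}|S_{N'}\varphi(t_b)|\leq C\Theta_n$. This proves (\ref{step}).
\end{proof}

\subsection{Renormalization}

Write $\langle\xi\rangle=1+|\xi|$.

\begin{lem}\label{renorm}
There is $n_0$ such that, for each $n\geq n_0$, there are a pair $\tilde\ga_n=(\tilde f,\tilde\phi)$ of degree $k$ and a $B$-preserving isomorphism $u\mapsto u_n$ from $Q(\ga)$ to $Q(\tilde\ga_n)$ satisfying, for all integers $r\geq0$:
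\begin{enumerate}
\item[(i)] $\|\tilde f'-1\|_{C^r}+\|\tilde\phi'-k\|_{C^r}\leq C_rM_n^{1/2}$;
\item[(ii)] $\|u_n\|_{-r}\leq C_rM_n^{-r}\|u\|_{-r}$;
\item[(iii)] $|\hat u(\xi)|\leq C_rC_*^n\langle\xi\rangle\|u_n\|_{-r}$ whenever $M_n\langle\xi\rangle\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\ep=M_n^{1/2}$. Choose $t_0$ with $m_n(t_0)=M_n$, and rescale unitarily to the coordinate $z=(t-t_0)/M_n$. By Lemma \ref{yoccoz}, $m_n'=O(\ep)$. So $m_n\geq M_n/2$ on $|z|\leq20$ once $n\geq n_0$. Take
\[
 \ga_1=(T^{-p_n}\ga^{q_n})^{\pm1},\qquad\ga_2=(T^{-p_{n+1}}\ga^{q_{n+1}})^{\pm1}.
\]
The first sign is chosen so that $\ga_1=(g,\psi)$ moves points to the right, and the second so that the determinant in Lemma \ref{flux} is $1$.

By Lemma \ref{yoccoz}, the following hold on $|z|\leq15$ up to $O(\ep)$ in every $C^r$: the map $g$ is $z+1$; the map underlying $\ga_2$ is a translation by at most $1$; and both phases are affine. After subtracting integers, the coefficients of these affine functions are bounded.

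For $w^{-1}=(H,\beta)$, the equation $w\ga_1w^{-1}=T$ reads
\[
 H\circ g=H+1,\qquad\beta-\beta\circ g=\psi .
\]
Without the $O(\ep)$ terms, it is solved by $H=\mathrm{id}$ and a quadratic polynomial $\beta$ with bounded coefficients. Take these functions near $z=0$, and their continuation by the exact equations near $g(0)=1$. Interpolate on $[0,1]$ with a fixed cutoff, and extend to $\R$ by the equations. The resulting exact solution is $O(\ep)$-close to the approximate one in $C^r([-10,10])$.

Define $\tilde\ga_n$ and $u_n$ by Lemma \ref{flux}. On $[0,1]$, up to $O(\ep)$, the map $\tilde f$ is a translation and $\tilde\phi$ is affine. As the degree is $k$, this gives (i). Statement (ii) follows by duality, since undoing the rescaling multiplies the $H^r$ norm of a test function by at most $M_n^{-r}$.

For (iii), let $\chi$ be a fixed smooth function of $z$, equal to $0$ for $z\leq-1$ and to $1$ for $z\geq1$. Put $\chi_0=\chi-\chi\circ f_n^{-1}$ and $\chi_1=\chi\circ f_{n+1}^{-1}-\chi$. We claim that the translates by $t\mapsto t+p$, $p\in\Z$, of
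\[
 \sum_{j<q_{n+1}}\chi_0\circ f^{-j}+\sum_{j<q_n}\chi_1\circ f^{-j}
\]
add up to $\pm1$. If $\chi$ is replaced by the indicator function of $[t_0,\infty)$, this is the partition of Section \ref{distortion}. Adding a compactly supported function to $\chi$ does not change the total, since the new terms cancel in pairs. This proves the claim. The invariance of $u$ now gives
\[
 \langle u,\varphi\rangle_\T=\pm\langle u,\chi_0S_{q_{n+1}}\varphi+\chi_1S_{q_n}\varphi\rangle_\R .
\]
Take $\varphi=\e(\xi t)$. After the unitary rescaling, the test function on the right is supported in $|z|\leq2$. By Lemma \ref{birkhoff}, its $C^r$ norm is at most $C_rC_*^n\langle\xi\rangle$. Applying $U_w$ to both entries of the pairing gives (iii).
\end{proof}

Let $\Pi_0$ be the projection onto the Fourier modes $0\leq\xi<k$.

\begin{lem}\label{linear}
For $u\in Q(\ga)$, $n\geq n_0$ and all integers $r\geq0$,
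\begin{align}
 \big|B(u)-\|\Pi_0u_n\|_0^2\big|&\leq C_rM_n^{1/2}\|u_n\|_{-r}^2,\label{lin1}\\
 \|u_n\|_{-r-3}&\leq C_r\big(|B(u)|^{1/2}+M_n^{1/4}\|u_n\|_{-r}\big).\label{lin2}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{renorm}(i), $\tilde\ga_n$ is $O(M_n^{1/2})$-close to a pair $\ga_0=(z+b,kz+c)$. The operator $U_{\ga_0}$ shifts Fourier modes by $k$ and multiplies them by phases. Hence $\Pi_+-U_{\ga_0}\Pi_+U_{\ga_0}^{-1}=\Pi_0$, and (\ref{lin1}) follows from (\ref{kernel}) and $B(u)=B(u_n)$.

Put $v=u_n-U_{\ga_0}u_n=(U_{\tilde\ga_n}-U_{\ga_0})u_n$. Differentiating along the segment from $\ga_0$ to $\tilde\ga_n$ shows that $\|v\|_{-r-1}\leq C_rM_n^{1/2}\|u_n\|_{-r}$. The numbers $|\hat u_n(\xi)|$ and $|\hat u_n(\xi-k)|$ differ by at most $|\hat v(\xi)|$. Therefore
\[
 |\hat u_n(\xi)|\leq\|\Pi_0u_n\|_0+C_r\langle\xi\rangle^{r+3/2}\|v\|_{-r-1}.
\]
Together with (\ref{lin1}), this gives (\ref{lin2}).
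\end{proof}

\begin{prop}\label{apriori}
There are $r_0$ and $C$, depending on only finitely many of the bounds on the family, such that
\begin{equation}\label{estimate}
 \|u\|_{-r_0}^2\leq C\,B(u)\qquad\text{for all }u\in Q(\ga).
\end{equation}
Moreover, $\dim Q(\ga)\leq k$.
\end{prop}

\begin{proof}
Let $a$ be a positive integer with $C_*\leq\lambda^{-a}$, and put $r_0=a+2$. Any $u\in Q(\ga)$ lies in $H^{-r}$ for some integer $r\geq0$. Iterate (\ref{lin2}) $K=4(r+a+1)$ times and use Lemma \ref{renorm}(ii). With $R=r+3K$, this gives
\begin{equation}\label{bounded}
 \|u_n\|_{-R}\leq C_r\big(|B(u)|^{1/2}+M_n^{a+1}\|u\|_{-r}\big).
\end{equation}
Given $0<\delta\leq1$ and $\xi\in\Z$, take the least $n\geq n_0$ for which the right side of (\ref{decay}) is at most $\delta/\langle\xi\rangle$. Then $C_*^n\leq C(\langle\xi\rangle/\delta)^a$. Lemma \ref{renorm}(iii) and (\ref{bounded}) give
\[
 |\hat u(\xi)|\leq C_r\langle\xi\rangle^{a+1}\big(\delta^{-a}|B(u)|^{1/2}+\delta\|u\|_{-r}\big).
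\]
So $u\in H^{-r_0}$, and we may repeat the argument with $r=r_0$. For small $\delta$ the last term is absorbed, and we get $\|u\|_{-r_0}^2\leq C|B(u)|$. Only finitely many derivatives of $f$ and $\phi$ enter $a$ and this last step.

By (\ref{lin1}) and (\ref{bounded}), $B(u)=\lim_n\|\Pi_0u_n\|_0^2$. Thus $B$ is nonnegative, which proves (\ref{estimate}). It is also a pointwise limit of Hermitian forms of rank at most $k$, so its Gram determinant on any $k+1$ vectors vanishes. Since $B$ is definite, $\dim Q(\ga)\leq k$.
\end{proof}

\subsection{The extended quantum bundle}

Because (\ref{estimate}) is uniform, it also produces solutions.

\begin{thm}\label{main}
Let $k\geq1$. For every smooth real polarization of $\T^2$ whose leaves are all closed or all dense,
\[
 \dim\Q_\tau=k .
\]
These spaces form a continuous bundle over $\RR$, on which $B$ is a continuous Hermitian metric.
\end{thm}

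\begin{proof}
By (\ref{iso}), we may work with pairs $\ga=(f,\phi)$ of degree $k$ such that $\phi'>0$ and $f$ is periodic or has irrational rotation number. We begin with two special cases.

If the rotation number $\alpha$ is Diophantine, then $f$ is smoothly conjugate to a rotation, by the theorem of Herman and Yoccoz \cite{He,Yo}. Over that rotation, every smooth periodic function is smoothly cohomologous to a constant. So $\ga$ is conjugate to some $(t+\alpha,kt+c)$ by an element of $\G$ commuting with $T$. For the latter pair, the coefficients $\hat u(0),\dots,\hat u(k-1)$ are free and determine $u$. Hence $\dim Q(\ga)=k$.

If $f$ has period $q$ on $\T$, then $U_\ga^q$ is multiplication by $\e(\phi_q)$. As $\phi_q'>0$, every solution is a combination of Dirac masses at the $kq$ points where $\phi_q\in\Z$. These points form $k$ orbits, and each orbit carries one solution. Again $\dim Q(\ga)=k$.

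Next, suppose that $\ga_j\to\ga$, that $\dim Q(\ga_j)=k$, and that (\ref{estimate}) holds for all $\ga_j$ with the same constants. By Rellich's theorem, any $B$-orthonormal bases of the $Q(\ga_j)$ have a subsequence converging in $H^{-r_0-1}$. The limits lie in $Q(\ga)$. They are $B$-orthonormal, because the kernels (\ref{kernel}) converge in $C^\infty$. Their span still satisfies (\ref{estimate}).

Every pair under consideration is a limit of pairs with Diophantine rotation number. If $f$ has irrational rotation number, use $f+\ep$: its rotation number is continuous in $\ep$ and strictly increasing at $\ep=0$. If $f$ is periodic, conjugate it smoothly to a rotation and perturb the angle. By Proposition \ref{apriori}, the constants in (\ref{estimate}) are the same for all pairs with irrational rotation number in a neighbourhood of $\ga$. The previous paragraph therefore gives $\dim Q(\ga)\geq k$, and equality follows. It also shows that (\ref{estimate}) holds, with the same constants, for the periodic pairs in that neighbourhood.

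Finally, for a $B$-orthonormal basis $(u_l)$ of $Q(\ga)$, the map
\[
 C^\infty(\T)\ni\varphi\mapsto\sum_l\langle\varphi,u_l\rangle u_l\in Q(\ga)
\]
is onto and does not depend on the basis. By the compactness argument above, its value at each $\varphi$ is continuous in $\ga$. Applying it to $k$ suitable fixed functions gives a continuous local frame. The continuity of $B$ follows from (\ref{kernel}).
\end{proof}

\begin{rem}
The metric does not depend on the transversal. Indeed, the proof of Lemma \ref{flux} expresses it through the action of $\pi_1(\T^2)$ on polarized sections over the universal cover. Reversing the orientation of the leaf space changes the sign of both cocycles. For constant $\tau$, the metric is invariant under the finite Heisenberg group, which acts irreducibly on $\Q_\tau$. It is then a positive multiple of the inner product of \cite{BMN}.
\end{rem}

\begin{rem}\label{kahler}
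A polarization in $\RR$ with Diophantine rotation number is symplectomorphic to an invariant one. To see this, linearize the foliation, so that it is tangent to a constant field $X_0$ and the symplectic form becomes $\rho\,\omega$. Solve $X_0h=\rho-1$ and apply the map $p\mapsto p+h(p)X_0$. After composition with a translation, the symplectomorphism lifts to the corrected prequantum bundle. By \cite{BMN}, the quantum space is then a limit of K\"ahler quantum spaces. Such polarizations are dense in $\RR$. So the whole bundle of Theorem \ref{main} lies in the closure of the bundle of K\"ahler quantizations.
\end{rem}

\subsection{Spiralling leaves}

The hypothesis of Theorem \ref{main} is necessary.

\begin{thm}\label{infinite}
If $\P_\tau$ is real and $\tau\notin\RR$, then $\dim\Q_\tau=\infty$.
\end{thm}

\begin{proof}
Take a short open transversal $I$ through a non-closed leaf. The leaves through $I$ form a strip that crosses a small flow box around $I$ only once and spirals onto a closed leaf at each end. Any $\varphi\in C_c^\infty(I)$ extends to a smooth solution $\si$ on the strip. Let $\si_N$ be $\si$ cut off after $N$ turns at each end and extended by zero. We show that $(\si_N)$ is bounded in the dual of $C^1$ and that $\Xi_\tau\si_N\to0$. Any weak limit point then lies in $\Q_\tau$ and equals $\si$ in the flow box. Since $\varphi$ is arbitrary, this proves the theorem.

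At one end, take a transversal $[0,a]$ meeting the closed leaf at $0$. Its return map is $h(t)=t-\mu(t)$, with $\mu>0$ on $(0,a]$, and its phase $\Phi$ satisfies $\Phi'\neq0$. Shrinking $a$, we may assume that $t/(\e(\Phi)-1)$ is smooth on $[0,a]$. Put $U=U_{(h,\Phi)}$. On successive turns, $\si$ has profiles $U^{-j}\varphi_0$, with $\varphi_0\in C_c^\infty(0,a/2)$.

These profiles have constant $L^2$ norm and their supports shrink to a point, so they tend to $0$ in $L^1$. The distribution $\Xi_\tau\si_N$ is a measure on the two cuts, with mass bounded by a multiple of the $L^1$ norms of the profiles there. Hence $\Xi_\tau\si_N\to0$.

Integrating a test section along one turn gives a function $\psi\in C^1[0,a]$. The contribution of this end to the pairing with $\si_N$ is $\sum_{j<N}\langle\varphi_0,U^j\psi\rangle$. For $t\in\mathrm{supp}\,\varphi_0$ and $t_j=h^j(t)$,
\[
 \sqrt{\mu(t)}\,U^j\psi(t)=\sqrt{\mu(t_j)}\,E_j\,\kappa_j\psi(t_j),\qquad E_j=\e\Big(\sum_{l<j}\Phi(t_l)\Big).
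\]
As in (\ref{kappa}), the sequence $\kappa_j\psi(t_j)$ has BV norm at most $C\|\psi\|_{C^1}$. So it suffices to bound the partial sums of $\sum\sqrt{\mu(t_j)}E_j$.

If $\mu'(0)\neq0$, the terms decay geometrically. Otherwise $\rho=\mu/t^2$ is smooth and nonnegative on $[0,a]$. Then (\ref{glaeser}), with $d=t/2$ and $\Lambda=C/t$, gives $|(\sqrt\rho)'|\leq Ct^{-1/2}$. So the function $F$ in (\ref{parts}) has finite BV norm on $(0,a/2]$, and the partial sums are bounded.
\end{proof}

\section{Polarizations of varying type}\label{varying}

Let $\NN$ be the set of nonnegative polarizations that are not real and have no closed real leaf. It contains the K\"ahler polarizations. No regularity is assumed of the set $\{|\tau|=1\}$. The analysis in this section is classical; for scalar vector fields on surfaces, compare \cite{Hou}.

\begin{lem}\label{escape}
If $\tau\in\NN$, no half-orbit of $\R X$ stays in $\{|\tau|=1\}$. The set $\NN$ is open.
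\end{lem}

\begin{proof}
Pass to the double cover of $\{\tau\neq0\}$ on which $X$ is a vector field. A trapped half-orbit would give a compact minimal set lying over $\{|\tau|=1\}$. By Schwartz's theorem \cite{Sc}, this set is a closed orbit or a whole component of the cover. The first case gives a closed real leaf, and the second forces $|\tau|\equiv1$.

For openness, suppose that $\tau_j\to\tau$ and that each $\tau_j$ has a complete orbit in $\{|\tau_j|=1\}$. A limit of these orbits is a complete orbit in $\{|\tau|=1\}$.
\end{proof}

In the next lemma, $L^k$ may be replaced by any Hermitian line bundle with unitary connection.

\begin{lem}\label{micro}
Let $\tau\in\NN$. Every nonzero distributional solution of $\Xi_\tau\si=0$ is smooth and has support $\T^2$. For each $s$ there is $C_s$ such that
\begin{equation}\label{subell}
 \|\si\|_s\leq C_s\big(\|\Xi_{\tau'}\si\|_s+\|\si\|_{s-1/2}\big)
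\end{equation}
for all smooth $\si$ and all nonnegative polarizations $\tau'$ close enough to $\tau$.
\end{lem}

\begin{proof}
The operator $A=\nabla_W^*\Xi_\tau$ has principal symbol $p=\overline{\xi(W)}\,\xi(V_\tau)$. Where $\tau\neq0$, (\ref{XY}) gives
\[
 p=(1+|\tau|)\xi(X)^2+(1-|\tau|)\xi(Y)^2-2\ii|\tau|\,\xi(X)\xi(Y).
\]
So $\re p\geq0$, and for $\xi\neq0$ it vanishes only on $\Sigma=\{|\tau|=1,\ \xi(X)=0\}$. The Hamiltonian field $H_{\im p}$ is tangent to $\{\xi(X)=0\}$, where it projects to a nonzero multiple of $X$. By Lemma \ref{escape}, each of its orbits leaves $\Sigma$ in both time directions. Since $\re p\geq0$, the wave front set of a solution is a subset of $\Sigma$ invariant under this flow in one time direction \cite[Proposition 26.6.1]{Ho}. It is therefore empty.

The estimate is the quantitative form of this argument (see \cite[Section 2]{Va}); we recall why it is uniform. Let $\Psi_t$ be the flow of $|\xi|^{-1}H_{\im p}$. For large $t_0$, the symbol of order zero
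\[
 G=\int_0^{t_0}(t_0-t)\,\big(|\xi|^{-2}\re p\big)\circ\Psi_t\,\dd t
\]
satisfies $H_{\im p}G>0$ on $\Sigma$. Let $E$ be an invertible elliptic operator with principal symbol $e^{-\kappa G}|\xi|^{s-1/2}$. Then $EAE^{-1}-A$ has order one, and the real part of its symbol is $\kappa H_{\im p}G+O(|\xi|)$, with the error independent of $\kappa$. As $\re p$ is nonnegative, and elliptic off $\Sigma$, the sharp G\aa rding inequality gives for large $\kappa$
\[
 \|v\|_{1/2}^2\leq\re\langle EAE^{-1}v,v\rangle+C\|v\|_0^2 .
\]
The same $E$ and $C$ work for nearby $\tau'$, because the real part of the principal symbol remains nonnegative and the other conditions are open. Taking $v=E\si$ gives (\ref{subell}).

Finally, $\re V_\tau\wedge\im V_\tau$ does not change sign, so $V_\tau$ satisfies condition (P) of Nirenberg and Treves. For first order operators with this property, a smooth solution vanishing on one side of a noncharacteristic curve vanishes near the curve \cite{ST}. Thus every exterior conormal of $\mathrm{supp}\,\si$ annihilates $\re V_\tau$ and $\im V_\tau$. By Bony's theorem \cite{Bo}, the flows of these two fields preserve the support, and hence its boundary. The boundary must then lie in $\{|\tau|=1\}$ and consist of complete orbits of $\R X$. By Lemma \ref{escape} it is empty.
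\end{proof}

\begin{thm}\label{mixed}
For $\tau\in\NN$, the space $\Q_\tau$ consists of smooth sections and has dimension $k$. These spaces form a continuous bundle over $\NN$.
\end{thm}

\begin{proof}
For the K\"ahler polarizations $(1-\ep)\tau$, the quantum space consists of the holomorphic sections of a line bundle of degree $k$ on a curve of genus one. It has dimension $k$. By (\ref{subell}), $L^2$-orthonormal bases of these spaces converge in $C^\infty$ along a sequence $\ep\to0$. Hence $\dim\Q_\tau\geq k$. The same argument gives a nonzero solution $\si$ in $L^k\otimes F$, where $F$ is a fixed nontrivial flat unitary line bundle.

The transpose of $\Xi_\tau$ is $-\Xi_\tau$ acting on $L^{-k}$. Let $v$ be in its kernel. Then $\si v\,\eta_\tau$ is a smooth closed $1$-form with values in $F$. It is exact, because $H^1(\T^2,F)=0$. By Stokes' theorem,
\[
 0=\int|\si v|^2\,\eta_\tau\wedge\overline{\eta_\tau}=2\ii\int|\si v|^2(1-|\tau|^2)\,\dd x\wedge\dd y .
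\]
So $\si v$ vanishes on a nonempty open set, and Lemma \ref{micro} forces $v=0$.

By compactness, the last term of (\ref{subell}) can therefore be dropped on $L^{-k}$, for $s=0$ and all $\tau'$ near $\tau$. By duality, $\Xi_{\tau'}$ has a right inverse on the $L^2$ sections of $L^k$, bounded uniformly in $\tau'$. For $\si\in\Q_\tau$ we have $\|\Xi_{\tau'}\si\|_0\to0$ as $\tau'\to\tau$. So the distance from $\si$ to $\Q_{\tau'}$ tends to $0$. Taking $\tau'$ K\"ahler gives $\dim\Q_\tau\leq k$. Taking $\tau'\in\NN$ arbitrary then gives continuity.
\end{proof}

A real polarization without closed leaves lies in $\RR$. Theorems \ref{main} and \ref{mixed} therefore give the following.

\begin{cor}\label{noleaf}
Every smooth nonnegative polarization of $\T^2$ without closed real leaves has a quantum space of dimension $k$.
\end{cor}

\section{Higher-dimensional tori and examples}\label{higher}

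Write $\T^{2g}=\T^{2(g-h)}\times(\T^2)^h$, with $0\leq h\leq g$. Consider the product $\P$ of an invariant polarization $\tau_0\in\DD_{g-h}$ with polarizations $\tau_1,\dots,\tau_h$ of $\T^2$. Its quantum space $\Q_\P$ is the space of distributional sections solving the equations of all the factors. For $h=0$, the next statement is the rank and continuity assertion of \cite[Theorem 3.10]{BMN}, which we use for the first factor.

\begin{cor}\label{product}
Suppose that each of $\tau_1,\dots,\tau_h$ is real or lies in $\NN$. Then $\dim\Q_\P=k^g$ if all the real ones lie in $\RR$, and $\dim\Q_\P=\infty$ otherwise. For any choice of $\mathcal S_i\in\{\RR,\NN\}$, the quantum spaces form a continuous bundle of rank $k^g$ over $\DD_{g-h}\times\mathcal S_1\times\dots\times\mathcal S_h$.
\end{cor}

\begin{proof}
The space $\Q_\P$ contains the tensor product of the nonzero spaces $\Q_{\tau_i}$. This settles the infinite case.

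Suppose that the quantum space of one factor has a finite basis $(u_l)$, and choose test sections $(\varphi_l)$ dual to it. For $\si\in\Q_\P$ and any test section $\psi$ on the other factors, $\si(\,\cdot\otimes\psi)$ lies in the span of the $u_l$. Hence $\si=\sum_lu_l\otimes\si(\varphi_l\otimes\cdot\,)$, and each $\si(\varphi_l\otimes\cdot\,)$ solves the remaining equations. By induction, $\Q_\P=\bigotimes_i\Q_{\tau_i}$ when all factors are finite dimensional. Tensor products of continuous frames are continuous frames.
\end{proof}

\begin{ex}
For $\ep\neq0$, the real polarization spanned by $\partial_x+\ep\sin(2\pi y)\partial_y$ has two closed leaves, and its other leaves spiral onto them. Its quantum space is infinite dimensional, although the polarization converges to an invariant one as $\ep\to0$. By Corollary \ref{product}, the same happens on $\T^{2g}$. So for no $g$ does the constancy of the rank in \cite{BMN} extend to all nonnegative polarizations, even to all real analytic ones.
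\end{ex}

\begin{ex}\label{kplus2}
A non-real polarization with a closed real leaf can have a quantum space of finite dimension different from $k$. Take $\overline\P$ spanned by $\partial_x-\ii\sin^2(\pi y)\partial_y$. In the Weil--Brezin expansion of \cite{BMN}, the equation splits into
\[
 b_lu'+\big(\tfrac12b_l'+2\pi ky\big)u=0,\qquad b_l(y)=\sin^2\pi(y+l/k),\quad u\in\mathcal S'(\R),
\]
for $0\leq l<k$. No nonzero solution is supported at a zero $y_0\neq0$ of $b_l$. The classical solutions are flat on the side of $y_0$ facing the origin. On the other side they grow like $\exp(c/|y-y_0|)$ without oscillating, and so do not extend as distributions. Each $l\neq0$ therefore contributes one solution.

For $l=0$, the solutions are supported in $[-1,1]$ and correspond to germs of solutions at $0$. After multiplying $u$ by a smooth nonvanishing function, the equation near $0$ is $y(y\partial_y+1+2k/\pi)u=0$. Its solutions are spanned by the Dirac mass and the two homogeneous distributions $y_\pm^{-1-2k/\pi}$. The quantum space thus has dimension $k+2$.
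\end{ex}

\end{document}
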